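\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\myRe}{\operatorname{Re}}
\newcommand{\myIm}{\operatorname{Im}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rt}{\mathrm{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Inverse scattering from positive energies]{Inverse scattering for the radial Dirac equation\\ from positive-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known solutions of the inverse scattering problem for the Dirac equation at a fixed angular momentum use data at both positive and negative energies. We prove that an electrostatic potential~$V$ is determined by the positive-energy data of one partial wave alone, provided it is of short range and $|V(x)|\le\frac16\sqrt{m^2+\kappa^2/x^2}$. For the regular half-line operator with the infinite mass boundary condition, we show that half of the spectral measure determines every potential with $|V|\le m/2$, without any decay assumption. The latter statement becomes false if $m/2$ is replaced by any number larger than~$m$.
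\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with recovering the potential~$V$ in the radial Dirac equation
\begin{equation}\label{eq:D}
  -Jy'+\Bigl(m\sigma_3+\frac{\kappa}{x}\sigma_1+V\Bigr)y=Ey,\qquad x>0,
\end{equation}
from scattering data at positive energies only. Here
\[
  J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
  \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Equation~\eqref{eq:D} describes an electron of mass $m>0$ in a central electrostatic field, and the nonzero integer~$\kappa$ labels the partial wave. The energies $E>m$ correspond to scattering of electrons, and the energies $E<-m$ to scattering of positrons. After rescaling~$x$, we take $m=1$.

We set $\mu(x):=\sqrt{1+\kappa^2/x^2}$ and denote by $\mathcal V_\kappa$ the class of real measurable functions~$V$ such that
\begin{equation}\label{eq:class}
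  |V(x)|\le\tfrac16\,\mu(x)\quad (x>0),\qquad V(x)=O(x^{-2-\varepsilon})\quad (x\to\infty)
\end{equation}
for some $\varepsilon\in(0,1]$. No bound is imposed on the integral of~$|V|$ or on the number of bound states. For example, $\mathcal V_\kappa$ contains the screened Coulomb potentials $-\nu e^{-x/b}/x$ with $|\nu|\le|\kappa|/6$ and any screening length~$b$.

The scattering data of~\eqref{eq:D} consist of the scattering function $S(E)=e^{2i\delta(E)}$ on the two half-lines $|E|>1$, where $\delta$ is the phase shift, together with the eigenvalues and their norming constants. They thus contain two real functions on a half-line, whereas only one such function is unknown. Moreover, an experiment with electrons gives no access to $E<-1$. This raises the question of whether the negative-energy half of the data is needed at all.

We show that for $V\in\mathcal V_\kappa$ it is not: $S$ on $(1,\infty)$ and the positive eigenvalues with their norming constants determine~$V$ (Theorem~\ref{thm:radial}). We also treat the regular problem $\kappa=0$ with the infinite mass boundary condition. There the restriction of the spectral measure to $(0,\infty)$ determines any potential with $|V|\le\frac12$, whatever its behaviour at infinity (Theorem~\ref{thm:half}). The constant $\frac12$ cannot be increased beyond~$1$ (Theorem~\ref{thm:sharp}). We do not claim that $\frac16$ and $\frac12$ are optimal, and the radial problem for potentials of arbitrary size is not settled here.

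The relativistic inverse problem was first studied by Corinaldesi~\cite{Cor} for the Klein--Gordon equation, and by Verde~\cite{Ver} and Prats and Toll~\cite{PT} for the Dirac equation; see also \cite{WSS} and the book~\cite{CS}. Gasymov and Levitan~\cite{GL1,GL2} reconstructed a canonical Dirac system, which has two unknown coefficients, from its spectral function and from its scattering phase. All these constructions take data at both signs of the energy as input. For systems with two unknown coefficients this is unavoidable, since their spectral measure can be altered on the negative half-axis alone.

The more recent uniqueness theorems of Clark and Gesztesy~\cite{CG} and, for radial operators, of Brunnhuber, Eckhardt, Kostenko and Teschl~\cite{BEKT,EKT} use the Weyl function or the whole spectral measure. On a finite interval, Horv\'ath~\cite{Hor} recovered the potential from parts of several spectra when it is known on a subinterval. Gobin, Gr\'ebert, Helffer and Nicoleau~\cite{GGHN1,GGHN2} proved uniqueness near the zero potential from the spectra for two angular momenta. The results on the three-dimensional scattering operator \cite{Ito,Iso,Jun} involve infinitely many partial waves. For compactly supported~$V$, the function~$S$ can be continued analytically from $E>1$ to $E<-1$, but under~\eqref{eq:class} it need not be analytic. To our knowledge, without such a continuation the question above has remained open even for small potentials.

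Our proofs use the matrix~$R$ that maps the solutions for one potential to those for another, a standard tool in uniqueness theorems \cite{Ben,Yur}. When all the data coincide, $R$ is entire in~$E$ and Liouville's theorem applies. In our situation $R$ is analytic only in the right half-plane. This yields one identity: a certain component of~$R$ has zero integral over the imaginary axis. We then prove a weighted energy estimate for this component, whose right-hand side vanishes on integration because of that identity. Positivity on a line separating two parts of the spectrum plays a similar role in the factorization of operator pencils~\cite{Mar}.

Section~\ref{sec:prelim} contains a gauge transformation, the energy identity and a vanishing lemma. Section~\ref{sec:direct} collects the facts we need about the direct problem. The radial inverse problem is treated in Section~\ref{sec:inverse} and the regular one in Section~\ref{sec:half}.

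\section{Preliminaries}\label{sec:prelim}

In this section $\kappa=0$ is allowed. The components of a vector~$z$ are denoted by $z^{(1)}$ and $z^{(2)}$, and $\|\cdot\|$ is the norm of $L^2(\bR_+)$.

\subsection{Transformation to a system with variable mass}

The matrices $J,\sigma_1,\sigma_3$ anticommute, and $J\sigma_1=\sigma_3$, $J\sigma_3=-\sigma_1$, $\sigma_3\sigma_1=J$. With $\gamma:=\arctan(\kappa/x)$, equation~\eqref{eq:D} therefore reads $y'=((E-V)J+\mu e^{-\gamma J}\sigma_1)y$. The rotation $y=e^{-\gamma J/2}z$ turns it into
\begin{equation}\label{eq:z}
  z'=Az,\qquad A:=(E-U)J+\mu\sigma_1,\qquad U:=V+\frac{\kappa}{2(x^2+\kappa^2)}.
\end{equation}
This rotation does not depend on $V$ or $E$ and tends to~$I$ at infinity. We use the same letter for a solution of~\eqref{eq:D} and for the corresponding solution of~\eqref{eq:z}. For $|\kappa|\ge1$, direct computation gives
\begin{equation}\label{eq:mu}
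  \mu\ge\frac1x,\qquad 0\le-\mu'\le\mu^2,\qquad \frac{|\kappa|}{x^2+\kappa^2}\le\frac25\,\mu .
\end{equation}
Every solution of~\eqref{eq:z} satisfies
\begin{equation}\label{eq:basic}
  \bigl(\myIm z^{(2)}\overline{z^{(1)}}\bigr)'=-(\myIm E)|z|^2,\qquad
  \bigl||z|'\bigr|\le\sqrt{\mu^2+(\myIm E)^2}\;|z| ;
\end{equation}
the square root is the norm of the Hermitian part of~$A$.

\subsection{The comparison matrix}

Let $V_1$ and $V_2$ be two potentials, and let $\Psi_j=(\psi_j,\phi_j)$ be fundamental matrices of the corresponding systems~\eqref{eq:z} with $\det\Psi_j=1$. The matrix
\begin{equation}\label{eq:R}
  R:=\Psi_2\Psi_1^{-1}=(\psi_2\phi_1^\rt-\phi_2\psi_1^\rt)J^\rt
\end{equation}
solves $R'=A_2R-RA_1$. Write
\[
  R=pI+qJ+g\sigma_1+h\sigma_3,\qquad d:=V_2-V_1,\qquad s:=U_1+U_2,\qquad T:=2E-s.
\]
The equation for $R$ then becomes
\begin{equation}\label{eq:sys}
  p'=d\,q,\qquad q'=-d\,p-2\mu h,\qquad g'=-Th,\qquad h'=Tg-2\mu q .
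\end{equation}
Given a real function $\theta$ with $\theta'=d$, we put
\[
  \tilde p:=p-\cos\theta,\qquad \tilde q:=q+\sin\theta,\qquad N:=|\tilde p|^2+|\tilde q|^2,\qquad f:=(\mu\sin\theta)'.
\]
The pair $\tilde p,\tilde q$ satisfies the first two equations in~\eqref{eq:sys}, whence
\begin{equation}\label{eq:N}
  N'=-4\mu\myRe(\tilde q\,\bar h).
\end{equation}
Finally, for a positive locally Lipschitz weight~$\omega$ we set
\[
  a:=\frac{\omega'}{2\omega},\qquad (P,Q,G,H):=\sqrt\omega\,(\tilde p,\tilde q,g,h).
\]

\begin{lemma}\label{lem:id}
Let $E=i\tau$ with $\tau\in\bR$, and let $\Xi:=2Eg-2\mu q$. Then almost everywhere
\begin{multline}\label{eq:id}
  |H'|^2+(4\tau^2+4\mu^2-a^2)|H|^2+\frac{\omega\mu'}{2\mu}N'\\
  =\myRe(\omega\Xi\bar h)'-\myRe\bigl(sG(\bar H'+a\bar H)\bigr)-2\mu d\myRe(P\bar H)-2\omega f\myRe h .
\end{multline}
\end{lemma}

\begin{proof}
Multiply the equation $h'=\Xi-sg$ by $(\omega\bar h)'=\sqrt\omega(\bar H'+a\bar H)$ and take real parts. Since $\sqrt\omega h'=H'-aH$, the left-hand side gives $|H'|^2-a^2|H|^2$. On the right we write $\Xi(\omega\bar h)'=(\omega\Xi\bar h)'-\omega\Xi'\bar h$. By~\eqref{eq:sys},
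\[
  \Xi'=(4\mu^2-2ET)h-2\mu'\tilde q+2\mu d\,\tilde p+2f .
\]
It remains to use $\myRe(-2ET)=4\tau^2$ and~\eqref{eq:N}.
\end{proof}

\subsection{A vanishing lemma}

Both uniqueness theorems will be deduced from the following statement.

\begin{lemma}\label{lem:van}
Assume the following.
\begin{itemize}
\item[(a)] For some $x_1$, the function $R(x_1,\cdot)$ is analytic in a neighbourhood of the half-plane $\myRe E\ge0$ and is $O((1+|E|)^2)$ in this half-plane.
\item[(b)] $\int_0^\infty\omega f^2/\mu\,dx<\infty$, and there is $C_0>0$ such that, for all real $\tau\ne0$,
\[
  \mathcal I(\tau):=\int_0^\infty\omega\,(\tau^2+\mu^2)|h(x,i\tau)|^2dx\le-C_0\int_0^\infty\omega f\myRe h(x,i\tau)\,dx
\]
with $\mathcal I(\tau)$ finite.
\item[(c)] For $E=i\tau\neq0$, we have $p\to1$ and $g\to0$ at one of the endpoints of~$\bR_+$.
\end{itemize}
Then $V_1=V_2$ almost everywhere.
\end{lemma}

\begin{proof}
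The Cauchy--Schwarz inequality and (b) give
\[
  \mathcal I(\tau)\le C_0^2\int_0^\infty\frac{\omega f^2}{\tau^2+\mu^2}\,dx .
\]
Hence $\mathcal I$ is integrable over~$\bR$ and $\mathcal I(\tau)=O(|\tau|^{-1})$. It also follows that $\omega fh$ is integrable in $(x,\tau)\in\bR_+\times\bR$.

Take a continuous function $\chi$ with compact support in $(0,\infty)$ and put $F(E):=\int\chi(x)h(x,E)\,dx$. The transfer matrices of~\eqref{eq:z} are entire in~$E$. By (a) and~\eqref{eq:basic}, $F$ is analytic near the closed right half-plane and satisfies there
\[
  |F(E)|\le C(1+|E|)^2e^{C|\myIm E|}.
\]
In addition, $|F(i\tau)|\le C|\tau|^{-1}\mathcal I(\tau)^{1/2}=O(|\tau|^{-3/2})$. The Phragm\'en--Lindel\"of theorem in each of the two quadrants shows that $(1+E)^{-2}F$ is bounded. The same theorem in the half-plane then shows that $(1+E)^{3/2}F$ is bounded. By Cauchy's theorem, $\int_\bR F(i\tau)\,d\tau=0$. As $\chi$ is arbitrary,
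\[
  \int_\bR h(x,i\tau)\,d\tau=0\qquad\text{for a.e. }x .
\]

Now integrate the inequality in (b) over~$\tau$. Since $\omega f$ is real and independent of~$\tau$, Fubini's theorem gives $\int\mathcal I\,d\tau=0$. Thus $h(\cdot,i\tau)\equiv0$ for some $\tau\ne0$. For this $\tau$, the system~\eqref{eq:sys} and (c) yield successively $g=0$, $q=0$, $p=1$ and $d=0$.
\end{proof}

\section{Direct scattering problem}\label{sec:direct}

Let $\kappa\ne0$ and $V\in\mathcal V_\kappa$. The material of this section is essentially classical (cf.~\cite{New,Wei}). We include proofs because we need estimates that are uniform in~$E$.

\subsection{Jost and regular solutions}

Put $\Omega:=\{\myRe E>-\frac12\}\setminus[1,\infty)$ and $\zeta:=\sqrt{1-E^2}$, with $\myRe\zeta>0$ in~$\Omega$. Let $\ell\ge0$ be the integer with $\ell(\ell+1)=\kappa(\kappa+1)$. For $V=0$, the solutions of~\eqref{eq:D} have the form $(u,(u'+\kappa u/x)/(E+1))^\rt$, where $u''=(\zeta^2+\ell(\ell+1)x^{-2})u$. Let $\psi^0$ and $\chi^0$ be the solutions corresponding respectively to
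\[
  u=\zeta^{\ell}\sqrt{2\zeta x/\pi}\,K_{\ell+1/2}(\zeta x),\qquad
  u=(E+1)\zeta^{-\ell-1}\sqrt{\pi\zeta x/2}\,I_{\ell+1/2}(\zeta x).
\]
Then $\det(\psi^0,\chi^0)=1$. The first of these functions is $e^{-\zeta x}$ times a homogeneous polynomial of degree~$\ell$ in $\zeta$ and~$1/x$. It has no zeros for $\myRe\zeta\ge0$, as $K_{\ell+1/2}$ has none in the closed right half-plane \cite[\S15.7]{Wat}. The second function and its derivative are estimated by the behaviour of $I_{\ell+1/2}$ at zero and at infinity. We obtain, uniformly in $x\ge1$ and $E\in\Omega$,
\begin{equation}\label{eq:free}
  |\psi^0|\asymp r,\qquad |\chi^0|\le Cx/r,\qquad\text{where}\quad r(x,E):=(|\zeta|+1/x)^\ell e^{-x\myRe\zeta}.
\end{equation}

\begin{lemma}\label{lem:jost}
Equation~\eqref{eq:D} has a solution $\psi$, the \emph{Jost solution}, such that
\begin{equation}\label{eq:jost}
  |\psi(x,E)-\psi^0(x,E)|\le C\,r(x,E)\int_x^\infty t|V(t)|\,dt,\qquad x\ge1,\quad E\in\Omega .
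\end{equation}
It is analytic in $\Omega$, is continuous up to each edge of the cut and at $E=1$, and satisfies $\psi(x,\bar E)=\overline{\psi(x,E)}$.
\end{lemma}

\begin{proof}
The free transfer matrix $\Phi^0(x,t)$ is built from $\psi^0$ and $\chi^0$ as in~\eqref{eq:R}. Since $r$ is nonincreasing in~$x$, \eqref{eq:free} gives $|\Phi^0(x,t)|\le Ct\,r(x)/r(t)$ for $1\le x\le t$. The iterations of
\[
  \psi(x)=\psi^0(x)+\int_x^\infty\Phi^0(x,t)V(t)J\psi(t)\,dt,
\]
divided by~$r$, therefore converge uniformly in~$E$. All the assertions follow.
\end{proof}

\begin{lemma}\label{lem:reg}
For every complex $E$, equation~\eqref{eq:D} has a nontrivial solution that is $O(x^{1/2})$ as $x\to0$. Locally in~$E$ it can be chosen analytic, and real for real~$E$. No solution independent of it is square integrable near~$0$.
\end{lemma}

\begin{proof}
Given $L$, choose $x_0$ so that $|E-U|\le\mu/2$ for $x\le x_0$ and $|E|\le L$. In the variables $z_\pm:=z^{(1)}\pm z^{(2)}$ and $v:=z_-/z_+$, system~\eqref{eq:z} reads
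\[
  z_+'=\bigl(\mu-(E-U)v\bigr)z_+,\qquad v'=-2\mu v+(E-U)(1+v^2).
\]
At points where $|v|=1$, the modulus $|v|$ strictly decreases. The solutions $v_n$ with $v_n(1/n)=0$ thus satisfy $|v_n|\le1$ on $[1/n,x_0]$. By Montel's theorem, a subsequence of $v_n(x_0,\cdot)$ converges locally uniformly in $|E|<L$. In the limit we get a solution with $z_+(x_0)=1$ that is analytic in~$E$, is real for real~$E$, and has $|z_-|\le|z_+|$ on $(0,x_0]$. For this solution $(\log|z_+|)'\ge\mu/2\ge1/(2x)$, so $z=O(x^{1/2})$. Since Wronskians are constant, the norm of any independent solution is at least a positive multiple of~$x^{-1/2}$ near~$0$.
\end{proof}

We call this solution \emph{regular}. A Dirac expression is always in the limit point case at infinity~\cite{Wei}, so~\eqref{eq:D} defines a self-adjoint operator~$D_V$ without boundary conditions.

The point $0$ is not an eigenvalue of~$D_V$. Indeed, $|U|<\mu$ by \eqref{eq:class} and~\eqref{eq:mu}, and the real regular solution at $E=0$ satisfies $(z^{(1)}z^{(2)})'\ge(\mu-|U|)|z|^2>0$. The product $z^{(1)}z^{(2)}$ is therefore positive and increasing, and so it is not integrable.

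\subsection{The scattering data}

For $\lambda>1$, write $\psi=\psi(\cdot,\lambda+i0)$. By~\eqref{eq:jost}, the Wronskian $\det(\psi,\bar\psi)$ is nonzero and does not depend on~$V$. The \emph{scattering function} $S(\lambda)$ is defined by the requirement that $\bar\psi-S(\lambda)\psi$ be regular.

From now on $\phi$ denotes the regular solution normalized by $\det(\psi,\phi)=1$. It is analytic in~$\Omega$ except at the eigenvalues of~$D_V$, which are isolated in~$\Omega$. It has continuous boundary values on $(1,\infty)$, and on the upper edge
\begin{equation}\label{eq:edge}
  \phi=\frac{\bar\psi-S\psi}{\det(\psi,\bar\psi)} .
\end{equation}
For $\lambda\in(0,1]$, put $c(\lambda):=\|\psi(\cdot,\lambda)\|^{-2}$ if $\lambda$ is an eigenvalue of~$D_V$, and $c(\lambda):=0$ otherwise. The next proof shows that $\psi(\cdot,\lambda)$ is an eigenfunction in the first case, even for $\lambda=1$.

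\begin{lemma}\label{lem:green}
For every fixed $x>0$ and all non-real $E\in\Omega$,
\begin{equation}\label{eq:green}
  |\psi(x,E)|\,|\phi(x,E)|\le C\,\frac{1+|E|^2}{|\myIm E|}.
\end{equation}
For $\lambda\in(0,1]$, we have $(\lambda-E)\phi(x,E)\to c(\lambda)\psi(x,\lambda)$ as $E\to\lambda$ vertically.
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, $M_+:=\psi^{(2)}/\psi^{(1)}$ and $M_-:=-\phi^{(2)}/\phi^{(1)}$ are (restrictions of) Herglotz functions of~$E$. So are the diagonal entries of $\psi\phi^\rt$, which equal $-1/(M_++M_-)$ and $M_+M_-/(M_++M_-)$. These entries are therefore bounded by the right-hand side of~\eqref{eq:green}. The off-diagonal entries have difference~$1$ and the same product as the diagonal ones, and \eqref{eq:green} follows.

The kernel of $(D_V-E)^{-1}$ equals $\psi(x,E)\phi(t,E)^\rt$ for $x>t$. As $E\to\lambda$ vertically, $(\lambda-E)(D_V-E)^{-1}$ converges strongly to the orthogonal projection onto $\ker(D_V-\lambda)$, and $\psi(\cdot,E)\to\psi(\cdot,\lambda)\ne0$. By~\eqref{eq:green}, the solutions $(\lambda-E)\phi(\cdot,E)$ stay locally bounded. If $\xi$ is any of their limit points, then $\psi(x,\lambda)\xi(t)^\rt$ is the kernel of that projection for $x>t$. Hence $\xi=c(\lambda)\psi(\cdot,\lambda)$.
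\end{proof}

\begin{definition}
The \emph{positive-energy scattering data} of $V$ are the function $S$ on $(1,\infty)$ and the eigenvalues $\lambda\in(0,1]$ of $D_V$ with their norming constants~$c(\lambda)$.
\end{definition}

\section{Inverse scattering from positive energies}\label{sec:inverse}

We can now state the main result.

\begin{theorem}\label{thm:radial}
Let $\kappa$ be a nonzero integer. If $V_1,V_2\in\mathcal V_\kappa$ have the same positive-energy scattering data, then $V_1=V_2$ almost everywhere.
\end{theorem}

We form the matrix~\eqref{eq:R} from the solutions $\psi_j$ and $\phi_j$ of Section~\ref{sec:direct}, take $\theta(x):=-\int_x^\infty d(t)\,dt$, and use an $\varepsilon$ in~\eqref{eq:class} that serves both potentials. The hypotheses of Lemma~\ref{lem:van} are verified in three steps: analytic continuation of~$R$, its behaviour at the endpoints, and the energy estimate. Equality of the data is used only in the first step.

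\begin{proof}[Proof of the analytic continuation]
The matrix $R$ is analytic in $\Omega$ off the eigenvalues, and in particular near the imaginary axis. It satisfies $R(x,\bar E)=\overline{R(x,E)}$ and has continuous boundary values on $(1,\infty)$. On the upper edge it maps $\psi_1$ to $\psi_2$ and $\phi_1$ to~$\phi_2$. By~\eqref{eq:edge} and $S_1=S_2$, it also maps $\bar\psi_1$ to~$\bar\psi_2$, and so it is real there. The reflection principle shows that $R$ is analytic across $(1,\infty)$.

By \eqref{eq:free} and~\eqref{eq:jost}, we can fix $x_1$ so large that $|\psi_1(x_1,E)|\asymp|\psi_2(x_1,E)|$ uniformly in~$\Omega$. Then \eqref{eq:R} and~\eqref{eq:green} give
\begin{equation}\label{eq:Rbound}
  |R(x_1,E)|\le C\,\frac{1+|E|^2}{|\myIm E|}.
\end{equation}
We use the following elementary fact. Suppose $F$ is analytic on the closed square with real centre~$\lambda$ and side~$2b$, and $|F|\le K/|\myIm E|$ there. Then $|F|\le CK/b$ on the concentric square of side~$b$, by the maximum principle for $((E-\lambda)^2-b^2)F(E)$.

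This fact and~\eqref{eq:Rbound} imply that an isolated real singularity of $R(x_1,\cdot)$ is at most a simple pole. For $\lambda\in(0,1]$, Lemma~\ref{lem:green} shows that
\[
  (\lambda-E)R(x_1,E)\to\bigl(c_1(\lambda)-c_2(\lambda)\bigr)\psi_2(x_1,\lambda)\psi_1(x_1,\lambda)^\rt J^\rt=0
\]
as $E\to\lambda$ vertically. The singularities in $(0,1)$ are thus removable. The point $E=1$ is then isolated, and it is removable for the same reason. Applying the elementary fact with $b=1$ and $\lambda\ge2$, we obtain from~\eqref{eq:Rbound} the bound required in hypothesis~(a).
\end{proof}

\begin{proof}[Proof of the endpoint estimates]
Fix $E=i\tau\ne0$. As $x\to0$, we have $\psi_j=O(x^{-|\kappa|})$ by~\eqref{eq:basic} and $\phi_j=O(x^{1/2})$ by Lemma~\ref{lem:reg}. Consequently,
\begin{equation}\label{eq:at0}
  |R|+|\tilde p|+|\tilde q|=O(x^{1/2-|\kappa|}),\qquad h'=O(x^{-1/2-|\kappa|}),\qquad x\to0 .
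\end{equation}

At infinity, $A_j=EJ+\sigma_1+O(x^{-2})$, and the constant part has the eigenvalues $\pm\zeta$ with $\zeta=\sqrt{1+\tau^2}$. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, there is a basis of solutions asymptotic to $e^{\mp\zeta x}$ times the eigenvectors. The normalizations \eqref{eq:jost} and $\det\Psi_j=1$ then show that $\Psi_j\operatorname{diag}(e^{\zeta x},e^{-\zeta x})$ tends to an invertible matrix independent of~$j$. Hence $R\to I$ as $x\to\infty$, which gives hypothesis~(c).

To find the rate, put $\xi:=2Eg-2q$. By~\eqref{eq:sys},
\[
  h'=\xi+O\bigl(x^{-2}(|g|+|q|)\bigr),\qquad
  \xi'=4\zeta^2h+O\bigl(x^{-2}|h|+x^{-2-\varepsilon}\bigr).
\]
The constant-coefficient part of this system has the real eigenvalues $\pm2\zeta$. By variation of constants, a bounded solution with forcing $O(x^{-\nu})$ is itself $O(x^{-\nu})$. Taking $\nu=2$ we get $h=O(x^{-2})$, and integration of~\eqref{eq:sys} from infinity gives $g,q=O(x^{-1})$. We may now take $\nu=2+\varepsilon$ and integrate again, which yields
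\begin{equation}\label{eq:atinf}
  h,\,h'=O(x^{-2-\varepsilon}),\qquad g,\,q,\,\tilde p,\,\tilde q=O(x^{-1-\varepsilon}),\qquad x\to\infty .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of the energy estimate]
Choose $x_*$ so that $|V_j|\le1/(6x)$ and $|\kappa|/(x^2+\kappa^2)\le2/(5x)$ for $x\ge x_*$. Define
\[
  \eta(x):=\begin{cases}\mu(x),&x\le x_*,\\ \bigl(\mu(x_*)^{-1}+x-x_*\bigr)^{-1},&x\ge x_*,\end{cases}
  \qquad
  \omega(x):=\frac1{\eta(x)}\exp\Bigl(2\int_1^x\eta\Bigr).
\]
From \eqref{eq:class} and~\eqref{eq:mu} we get $1/x\le\eta\le\mu$ and $0\le-\eta'\le\eta^2$, and therefore
\begin{equation}\label{eq:weight}
  |s|\le\tfrac34\eta,\qquad |d|\le\tfrac13\eta,\qquad 0<a\le\tfrac32\mu,\qquad (\omega\eta)'=2\omega\eta^2 .
\end{equation}
Moreover, $\omega\asymp x^{2|\kappa|+1}$ near zero and $\omega\asymp x^3$ near infinity. By \eqref{eq:at0} and~\eqref{eq:atinf}, the functions $H'$, $\mu H$, $\eta G$, $\eta P$, $\eta Q$ belong to $L^2(\bR_+)$. For the same reason,
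\[
  \omega\Xi\bar h,\qquad \omega\eta|g|^2,\qquad \omega\eta N,\qquad \omega N\mu'/\mu
\]
tend to zero at both endpoints. Since $f=O(x^{-2})$ at zero and $f=O(x^{-2-\varepsilon})$ at infinity, $\omega f^2/\mu$ is integrable.

We integrate~\eqref{eq:id} over~$\bR_+$ and examine its terms. First, the term containing $N'$ equals $\int(\omega|\mu'|/2\mu)'N\,dx$, and this is nonnegative. Indeed, $|\mu'|/\mu=\kappa^2/(x(x^2+\kappa^2))$, so the logarithmic derivative of $\omega|\mu'|/\mu$ is
\[
  2\mu-\frac{3x}{x^2+\kappa^2}\ge2-\frac32\quad(x<x_*),\qquad
  3\eta-\frac1x-\frac{2x}{x^2+\kappa^2}\ge0\quad(x>x_*).
\]

Next, put $n:=\|\mu H\|$ and $\Lambda:=\|TH\|$. As $|T|^2=4\tau^2+s^2$, we have
\begin{equation}\label{eq:Lambda}
  \Lambda^2\le4\tau^2\|H\|^2+\tfrac9{16}n^2 .
\end{equation}
Integrating the derivatives of $\omega\eta|g|^2$ and $\omega\eta N$, and using \eqref{eq:sys}, \eqref{eq:N} and~\eqref{eq:weight}, we find
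\[
  \|\eta G\|^2\le\|\eta G\|\,\Lambda,\qquad \|\eta P\|^2+\|\eta Q\|^2\le2\|\eta Q\|\,n .
\]
Thus $\|\eta G\|\le\Lambda$ and $\|\eta P\|\le n$. It follows that
\begin{align*}
  \Bigl|\int sG(\bar H'+a\bar H)\,dx\Bigr|&\le\tfrac34\Lambda\bigl(\|H'\|+\tfrac32n\bigr)
     \le\|H'\|^2+\tfrac{57}{64}\Lambda^2+\tfrac{27}{64}n^2,\\
  2\Bigl|\int\mu d\,P\bar H\,dx\Bigr|&\le\tfrac23n^2 .
\end{align*}
The integral of the left-hand side of~\eqref{eq:id} is at least $\|H'\|^2+4\tau^2\|H\|^2+\frac74n^2$. We insert~\eqref{eq:Lambda} and note that $\frac74-\frac{57}{64}\cdot\frac9{16}-\frac{27}{64}-\frac23>\frac18$. The result is
\[
  \tfrac7{16}\tau^2\|H\|^2+\tfrac18\|\mu H\|^2\le-2\int_0^\infty\omega f\myRe h\,dx .
\]
This is hypothesis~(b), and Theorem~\ref{thm:radial} follows from Lemma~\ref{lem:van}.
\end{proof}

In particular, within $\mathcal V_\kappa$ the electron data determine the positron phase shift. The substitution $y\mapsto\sigma_1y$ changes $(E,V,\kappa)$ into $(-E,-V,-\kappa)$, so the negative-energy data alone determine~$V$ as well.

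\section{The regular problem on the half-line}\label{sec:half}

Let $\kappa=0$ and let $V$ be real and bounded. We now denote by $D_V$ the self-adjoint operator given by~\eqref{eq:D} with the infinite mass boundary condition
\[
  y^{(1)}(0)=y^{(2)}(0).
\]
Let $\phi$ and $\vartheta$ be the solutions with $\phi(0)=(1,1)^\rt/\sqrt2$ and $\vartheta(0)=(1,-1)^\rt/\sqrt2$. For non-real~$E$, the Weyl function $M_V$ is defined by the condition $\psi:=\vartheta+M_V\phi\in L^2(\bR_+)$. It is a Herglotz function, and the measure $\rho_V$ in its integral representation is the spectral measure of~$D_V$.

\subsection{Uniqueness without decay}

\begin{theorem}\label{thm:half}
Let $V_1$ and $V_2$ be real measurable functions with $|V_j|\le\frac12$. If $\rho_{V_1}$ and $\rho_{V_2}$ coincide on $(0,\infty)$, then $V_1=V_2$ almost everywhere.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:van} with $\Psi_j=(\psi_j,\phi_j)$, $x_1=0$, $\theta(x):=\int_0^xd(t)\,dt$ and $\omega:=e^{-2x}$. Thus $\mu=1$ and $a=-1$. Setting $\Delta:=M_{V_2}-M_{V_1}$, we find $R(0,E)=I+\frac12\Delta(E)(\sigma_3-J)$, that is,
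\begin{equation}\label{eq:bc}
  p(0)=1,\qquad g(0)=0,\qquad h(0)=-q(0)=\Delta/2 .
\end{equation}
This gives (c). For $y$ in the domain of $D_0$, integration by parts shows that $\myRe(D_0y,\sigma_3y)=\|y\|^2+|y^{(1)}(0)|^2$. Hence $\|D_0y\|\ge\|y\|$, and $D_{V_j}$ has no spectrum in $(-\frac12,\frac12)$. The measure $\rho_{V_2}-\rho_{V_1}$ is therefore supported in $(-\infty,-\frac12]$. By the Herglotz representation, $\Delta$ is analytic for $\myRe E>-\frac12$ and is $O(1+|E|)$ for $\myRe E\ge0$. This gives (a).

Let $E=i\tau\neq0$. By~\eqref{eq:basic}, $|\phi_j(x)|\le e^{x\sqrt{1+\tau^2}}$ and $|\tau|\int_x^\infty|\psi_j|^2\le\frac12|\psi_j(x)|^2$. The second inequality implies $\int_x^\infty|\psi_j|^2\le Ce^{-2|\tau|x}$. Since $\sqrt{1+\tau^2}-1<|\tau|$, formula~\eqref{eq:R} shows that $e^{-x}R\in L^2(\bR_+)$. By~\eqref{eq:sys}, the derivative of $e^{-x}R$ is also in $L^2(\bR_+)$, so no boundary terms arise at infinity. Integrating~\eqref{eq:id} and using~\eqref{eq:bc}, we get
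\begin{multline*}
  \|H'\|^2+(4\tau^2+3)\|H\|^2+2|h(0)|^2\\
  \le\|G\|\,\|H'-H\|+2\|P\|\,\|dH\|-2\int_0^\infty\omega f\myRe h\,dx ,
\end{multline*}
where we used $|s|\le1$. Integration of the derivatives of $\omega|g|^2$, $|H|^2$ and $\omega N$ gives
\begin{gather*}
  \|G\|^2\le\|TH\|^2=4\tau^2\|H\|^2+\|sH\|^2,\\
  \|H'-H\|^2=\|H'\|^2+\|H\|^2+|h(0)|^2,\qquad
  \|P\|^2\le\|H\|^2+\tfrac12|h(0)|^2 .
\end{gather*}
Also, $\frac12s^2+d^2\le(|s|+|d|)^2\le1$. Therefore
\begin{align*}
  \|G\|\,\|H'-H\|+2\|P\|\,\|dH\|&\le\tfrac12\|G\|^2+\tfrac12\|H'-H\|^2+\|P\|^2+\|dH\|^2\\
  &\le\tfrac12\|H'\|^2+(2\tau^2+\tfrac52)\|H\|^2+|h(0)|^2 .
\end{align*}
We conclude that $(2\tau^2+\frac12)\|H\|^2\le-2\int\omega f\myRe h\,dx$. As $f$ is bounded, (b) holds.
\end{proof}

\subsection{Necessity of a bound on the potential}

Let
\[
  X:=\{V\in H^1(\bR_+;\bR)\colon xV\in L^2(\bR_+)\}.
\]
This Hilbert space embeds continuously in $L^1\cap L^\infty$.

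\begin{theorem}\label{thm:sharp}
For every $E_0>1$, the potentials $V$ near zero in $X$ with $\rho_V=\rho_0$ on $(E_0,\infty)$ form a manifold of infinite dimension.
\end{theorem}

For all such $V$, the potentials $V-E_0$ have the same spectral measure on $(0,\infty)$. Theorem~\ref{thm:half} thus fails if $\frac12$ is replaced by any number larger than~$1$. It also fails, even for arbitrarily small potentials, if $(0,\infty)$ is replaced by $(E_0,\infty)$ with $E_0>1$.

\begin{proof}
For $E>1$, put $k:=\sqrt{E^2-1}$ and $Z:=\sqrt{E-1}\,\phi^{(1)}+i\sqrt{E+1}\,\phi^{(2)}$. Then
\[
  Z'=-ikZ+ik^{-1}V(EZ+\bar Z).
\]
For integrable $V$, the Jost solution $\psi_+\sim e^{ikx}(\sqrt{E+1},\,i\sqrt{E-1})^\rt$ is continuous up to the half-line $(1,\infty)$. Evaluating Wronskians at infinity, we obtain
\[
  \myIm M_V(E+i0)=\frac{\myIm\bigl(\psi_+^{(2)}\overline{\psi_+^{(1)}}\bigr)}{|\det(\psi_+,\phi)|^2}=\frac{k}{\lim_{x\to\infty}|Z(x)|^2}.
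\]
So $\rho_V$ is absolutely continuous on $(1,\infty)$, and its density is $1/\pi$ times this quantity.

As in \cite[Sec.~2.3]{HM}, we remove the diagonal term by a phase factor. With $\varphi(x):=\int_0^xV$ and $Z=Z(0)e^{-ikx+i(E/k)\varphi}w$, we get
\[
  w'=k^{-1}\beta Ve^{2ikx-2i(E/k)\varphi}\,\bar w,\qquad w(0)=1,\qquad \beta:=(k-i)/E,\quad|\beta|=1 .
\]
Let $k_0:=\sqrt{E_0^2-1}$. The measures $\rho_V$ and $\rho_0$ coincide on $(E_0,\infty)$ if and only if
\[
  \mathcal F(V)(k):=k\bigl(|w(\infty)|^2-1\bigr)=0,\qquad k>k_0 .
\]
Let $\mathcal H:=H^1(k_0,\infty)$, which is an algebra, and let $Y$ be the space of real $v\in\mathcal H$ with $kv\in L^2$. We claim that $\mathcal F\colon X\to Y$ is real analytic near zero.

Iteration gives $w(\infty)=1+\sum_{n\ge1}k^{-n}w_n$, where
\[
  w_n=\beta^{\,n\bmod2}\int_{t_1>\dots>t_n>0}\prod_{j}V(t_j)\,
      \exp\Bigl(2i\sum_j(-1)^{j-1}\bigl(kt_j-\tfrac Ek\varphi(t_j)\bigr)\Bigr)dt .
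\]
The alternating sum of the $t_j$ lies in $[0,t_1]$, and that of the $\varphi(t_j)$ is at most $\|V\|_{L^1}$ in modulus. Expand the exponential in powers of the latter sum. Plancherel's theorem in~$t_1$ and Minkowski's inequality in the other variables bound the $\mathcal H$-norm of the $l$-th term by $(C\|V\|_X)^{n+l}/l!$. Here we use that $\beta$ and $E/k$ are multipliers of~$\mathcal H$. The same is true of $1/k$, $k(\beta-1)$ and $k(E/k-1)$, and hence
\[
  \mathcal F(V)=2\myRe\hat u+k^{-1}\mathcal G(V),\qquad u:=Ve^{-2i\varphi},\qquad \hat u(k):=\int_0^\infty u(x)e^{2ikx}dx,
\]
with $\mathcal G\colon X\to\mathcal H$ real analytic near zero. The map $V\mapsto u$ is real analytic from $X$ to its complexification. Since $u(0)$ is real, integration by parts gives $2k\myRe\hat u=-\myIm\widehat{u'}\in L^2$. This proves the claim.

The derivative of $\mathcal F$ at zero is
\[
  V\mapsto2\int_0^\infty V(x)\myRe\bigl(\beta e^{2ikx}\bigr)\,dx .
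\]
Considered for all $k>0$, this is a multiple of the unitary eigenfunction transform of $-d^2/dx^2$ with the boundary condition $y'(0)=2y(0)$. Given $v\in Y$, extend it to a real function in $H^1(\bR_+)$ that vanishes near $k=0$. The inverse transform
\[
  V(x)=\frac2\pi\myRe\int_0^\infty v(k)\beta e^{2ikx}dk
\]
belongs to~$X$ by Plancherel's theorem. The derivative is therefore onto~$Y$. Its kernel has infinite dimension, because the extension can be changed freely inside $(0,k_0)$. The implicit function theorem now gives the assertion.
\end{proof}

Theorems~\ref{thm:half} and~\ref{thm:sharp} place the critical bound for the regular problem between $m/2$ and~$m$. We do not know whether uniqueness holds for all potentials with $\sup|V|<m$.

\end{document}
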